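\documentclass[11pt]{amsart}
\usepackage[paper=a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[bookmarks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Mr}{\mathcal{M}_{\mathbf{r}}}
\newcommand{\Msm}{\mathcal{M}^{\mathrm{sm}}_{\mathbf{r}}}
\newcommand{\cT}{\mathcal{T}}
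\newcommand{\cU}{\mathcal{U}}
\newcommand{\hL}{\widehat{L}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title[Polygon spaces with arbitrary side lengths]{Disk potential functions and mirror symmetry for polygon spaces with arbitrary side lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim, Lau and Zheng computed the disk potential functions of the monotone bending tori in an equilateral polygon space with an odd number of sides. We count the holomorphic disks of Maslov index two for all side lengths, all triangulations and all regular fibers. The count is the disk potential function whenever the first Chern class is nef. For all generic side lengths, the mirror superpotential is a Morse function, the number of its critical points over the bending polytopes is the sum of the Betti numbers, and each of these gives a non-displaceable torus. We prove closed string and homological mirror symmetry for every non-toric polygon space with nef first Chern class, and show by an example that the closed string statement fails without nefness.
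\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $m=n+3\geq 4$, and let $\br=(r_1,\dots,r_m)$ be a tuple of positive numbers, each smaller than the sum of the others. The closed polygons in $\R^3$ with these side lengths, taken up to rotation, form the \emph{polygon space}
\[
\Mr=\Big\{(v_1,\dots,v_m)\in\prod_{i=1}^m\bS^2(r_i) : \sum_{i=1}^m v_i=0\Big\}\big/\mathrm{SO}(3).
\]
The polygons not contained in a line form a K\"ahler manifold $\Msm$ of complex dimension $n$. It is all of $\Mr$ when $\br$ is \emph{generic}, that is, when no sum $\sum\pm r_i$ vanishes. For a triangulation $\cT$ of the $m$-gon, the lengths of its $n$ diagonals form the \emph{bending system} of Kapovich--Millson and Klyachko \cite{KM,Kl}. Its image is a polytope $\Delta_\cT$, and its fiber over an interior point $\bu$ is a Lagrangian torus $L_\cT(\bu)$.

Kim--Lau--Zheng \cite{KLZ} computed the disk potential function of $L_\cT(\bu)$ when all $r_i$ are equal, $m$ is odd and $\bu$ is the center of $\Delta_\cT$. They obtained a cluster variety of type $A$ with a superpotential as an SYZ mirror. This paper has two purposes. One is to count the disks without these three hypotheses. The other is to prove that the resulting Landau--Ginzburg model recovers the quantum cohomology and the Fukaya category.

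To describe the model, label the vertices of the $m$-gon cyclically by $1,\dots,m$, and let side $i$ join the vertices $i$ and $i+1$. Let $\Lambda$ be the Novikov field over $\C$, with variable $T$ and valuation $\val$. Attach a variable $p_{j,k}=p_{k,j}$ to each pair of distinct vertices, and set
\begin{equation}\label{eq:mirror}
\begin{gathered}
\check X_\br\coloneqq\big\{p_{i,k}p_{j,l}=p_{i,j}p_{k,l}+p_{i,l}p_{j,k}\ \ (i<j<k<l),\quad p_{i,i+1}=T^{-r_i}\ \ (i\in\Z/m)\big\},\\
W_\br\coloneqq\sum_{i=1}^m h_i,\qquad h_i\coloneqq\frac{p_{i-1,i+1}}{p_{i-1,i}\,p_{i,i+1}}.
\end{gathered}
\end{equation}
The \emph{cluster chart} $\cU_\cT\simeq(\Lambda^*)^n$ is the locus where $p_e\neq0$ for all diagonals $e\in\cT$. Let $\cU^\circ_\cT$ be its subset on which $\bu=(-\val p_e)_{e\in\cT}$ lies in $\Int\Delta_\cT$. It parametrizes the tori $L_\cT(\bu)$ with rank one local systems. Put $\check X^\circ_\br\coloneqq\bigcup_\cT\cU^\circ_\cT$.

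A set of sides is \emph{short} if its total length is less than half the perimeter. A \emph{corner} of $\cT$ is a triangle together with one of its vertices. The path joining two sides in the dual tree of $\cT$ cuts one corner off each triangle that it crosses. A corner is \emph{admissible} if every pair of sides whose path cuts it off is short. Our first result assumes nothing further about $\br$.

\begin{thmx}\label{thmA}
For every $\br$, every $\cT$ and every $\bu\in\Int\Delta_\cT$, there is a compatible complex structure on $\Msm$, biholomorphic to the standard one, with the following properties.
\begin{enumerate}
\item Every non-constant holomorphic disk bounded by $L_\cT(\bu)$ has Maslov index at least two. The disks of index two are regular, and those through almost any given point have the generating function
\begin{equation}\label{eq:main}
W_{\br,\cT}=\sum_{c\ \mathrm{admissible}}\frac{p_{j,k}}{p_{i,j}\,p_{i,k}},
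\end{equation}
where $c$ is the corner at the vertex $i$ of the triangle $\{i,j,k\}$.
\item If $\br$ is generic and $c_1(\Mr)$ is nef, then no other stable disk contributes, and \eqref{eq:main} is the disk potential function of $L_\cT(\bu)$.
\item If every pair of sides is short, then $W_{\br,\cT}$ is the restriction of $W_\br$ to $\cU_\cT$.
\end{enumerate}
\end{thmx}

For equilateral $\br$, odd $m$ and the central fiber, this is the formula of \cite{KLZ}. For equilateral $\br$ and even $m$ the space is singular, and \cite{KLZ} asks for a potential in that case. Part (1) provides one, by counting disks in the smooth locus.

The next result shows that $(\check X_\br,W_\br)$ has Floer theoretical content whether or not $c_1$ is nef.

\begin{thmx}\label{thmB}
Let $\br$ be generic. All critical points of $W_\br$ are non-degenerate, and exactly $\dim H^*(\Mr;\Q)$ of them lie in $\check X^\circ_\br$. If a critical point lies in $\cU^\circ_\cT$, then the corresponding torus $L_\cT(\bu)$ is not displaceable by Hamiltonian isotopies. Every bending system has at least one such fiber.
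\end{thmx}

Call a generic tuple \emph{balanced} if $m\geq5$ and every set of fewer than $m/2$ sides is short. Every generic tuple near an equilateral one with $m\geq 5$ is balanced, for both parities of $m$. Balanced polygon spaces have nef first Chern class, and all other polygon spaces with nef first Chern class are toric (Lemma~\ref{lem:nef}). Let $D_{ij}$ be the divisor where $v_i$ and $v_j$ point in the same direction.

\begin{thmx}\label{thmC}
Let $\br$ be balanced.
\begin{enumerate}
\item There is an isomorphism of $\Lambda$-algebras $QH^*(\Mr;\Lambda)\simeq\Jac(W_\br)$ sending $[D_{i-1,i}]$ to $h_i$ and $c_1$ to $W_\br$. Both algebras are semisimple.
\item The bending tori given by the critical points split-generate the Fukaya category, and
\[
D^\pi\mathrm{Fuk}(\Mr)_\varpi\simeq D^\pi\mathrm{MF}(\check X_\br,W_\br-\varpi)\quad\text{for every }\varpi\in\Lambda.
\]
\end{enumerate}
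\end{thmx}

In view of Theorem~\ref{thmB}, one may hope that Theorem~\ref{thmC}(1) holds whenever all pairs are short, once the critical points outside $\check X_\br^\circ$ are discarded. Appendix~\ref{app} disproves this. When $c_1$ is not nef, we do not compute the virtual contributions of spheres with negative Chern number, and we leave open whether a bulk deformation restores Theorem~\ref{thmC}.

The model \eqref{eq:mirror} is a fiber of the Marsh--Rietsch mirror \cite{MR} of $\mathrm{Gr}(2,\C^m)$, as Teleman's conjecture \cite{Te} on symplectic quotients suggests. Nohara--Ueda \cite{NU1,NU2} computed the disk potentials of this Grassmannian by the toric degeneration method of \cite{NNU}. Several general results compare the potentials before and after reduction. Woodward--Xu \cite{WX} do so under semi-Fano hypotheses, up to a bulk deformation and a change of variables. Lau--Leung--Li \cite{LLL} express the difference through disks on a Lagrangian correspondence. The closest to Theorem~\ref{thmA} is Kim's recent formula \cite{Kim}. It requires a Fano quotient, and requires that in each class either all disks or no disks meet the unstable locus. We need neither condition. For the quantum cohomology of monotone quotients see Pomerleano--Teleman \cite{PT}. Floer non-trivial tori in polygon spaces were found by Charest--Woodward \cite{CW} through the minimal model program.

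The main difficulty is that $L_\cT(\bu)$ is not monotone. The count then depends on the complex structure, so the passage to local models used in \cite{KLZ} is unavailable, and one has to know where the disks are relative to the unstable locus and to the spheres of Chern number zero.

Our strategy is to place a $2\times2$ matrix of determinant $t$ on each diagonal. This is an explicit form of the degeneration of \cite{HMM,HiMM,NU1}. For small $t$, no Pl\"ucker coordinate vanishes on the torus, and the argument principle classifies the effective classes with no bound on energy. Each class of index two is then counted in a single affine chart. For non-displaceability, we combine the reduction argument of Abreu--Macarini \cite{AM} with a finite dimensional Borel construction, which has no spheres of non-positive Chern number. Theorem~\ref{thmC} follows by counting characters of the quantum cohomology and applying the generation criterion of Abouzaid--Fukaya--Oh--Ohta--Ono \cite{AFOOO}.

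\section{Polygon spaces and their bending tori}

In this section, we fix conventions and locate the spheres of non-positive Chern number. The background material can be found in \cite{Kl,KM,HK}.

\subsection{Polygon spaces and configurations of points}

Identify $\R^3$ with the traceless Hermitian $2\times2$ matrices, so that the length of a vector is its non-negative eigenvalue. For a matrix $B$ with two rows, put
\[
\Phi(B)\coloneqq BB^*-\tfrac12\|B\|^2\,\mathrm{Id}\in\R^3 .
\]
Each Hermitian vector space carries the symplectic form $d\theta$, where $\theta=\frac1{2\pi}\mathrm{Im}\sum\bar z_j\,dz_j$. Writing $v_i=\Phi(x_i)$ presents the polygon space as the symplectic quotient
\begin{equation}\label{eq:quotient}
\Mr=\Big\{x\in(\C^2)^m : |x_i|^2=2r_i,\ \sum\Phi(x_i)=0\Big\}\big/\big(\mathrm{SU}(2)\times(\bS^1)^m\big).
\end{equation}
We denote its symplectic form by $\omega$.

A configuration in $(\CP^1)^m$ is \emph{stable} if every set of coinciding points is short. As a complex manifold, $\Msm$ is the quotient of the stable locus by $\mathrm{PGL}(2,\C)$, and $D_{ij}$ is the locus where the $i$-th and $j$-th points coincide. Let $Z$ be the set of points lying on at least two of these divisors. Let $\alpha_i$ be the Chern class of the line bundle descending from the tangent bundle of the $i$-th factor. For generic $\br$ we have
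\begin{equation}\label{eq:classes}
c_1=\sum\alpha_i,\qquad[\omega]=\sum r_i\alpha_i,\qquad 2[D_{ij}]=\alpha_i+\alpha_j .
\end{equation}
By \cite[Theorem 2.2.4]{Kl}, the odd Betti numbers vanish and the even ones satisfy
$q(q-1)\sum_k b_{2k}q^k=(1+q)^{m-1}-\sum_{I\text{ short}}q^{|I|}$.
There are $2^{m-1}$ short sets, including the empty one. Differentiating at $q=1$ gives
\begin{equation}\label{eq:betti}
\dim H^*(\Mr;\Q)=\frac12\sum_{I\text{ short}}(m-1-2|I|).
\end{equation}

\begin{lemma}\label{lem:nef}
Let $\br$ be generic.
\begin{enumerate}
\item Every non-constant holomorphic sphere with $c_1\leq0$ lies in $Z$.
\item If $\br$ is balanced, then $c_1$ is nef.
\item If $c_1$ is nef and $\br$ is not balanced, then $\Mr$ is toric.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=4$ the space is $\CP^1$, so let $m\geq5$.

(1) A sphere not contained in $Z$ is contained in at most one $D_{ij}$, say in none except possibly $D_{12}$. Its degrees $d_i$ against $\alpha_i$ then satisfy $d_i+d_j\geq0$ for $\{i,j\}\neq\{1,2\}$. Any such pair is adjacent in some cyclic ordering in which $1$ and $2$ are not adjacent, and the sum of $d_i+d_j$ over the adjacent pairs is $2c_1$. So $c_1\leq0$ forces $d_i+d_j=0$ for all these pairs. Then all $d_i$ vanish and the sphere has zero area.

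(2) Short sets have at most $m/2$ elements. Hence $\varepsilon\br+(1,\dots,1)$ has the same short sets as $\br$ for every $\varepsilon>0$. By \eqref{eq:classes}, $c_1+\varepsilon[\omega]$ is a K\"ahler class.

(3) There is a minimal non-short set $I$ with $|I|<m/2$. Put the points outside $I$ at $\infty$ and let the others vary in $\C$, not all equal. This gives a subvariety $\CP^{|I|-2}$ on which $\alpha_i$ has degree $1$ for $i\in I$ and $-1$ otherwise. If $|I|\geq3$, its lines have $c_1=2|I|-m<0$. Thus $|I|=2$. Fixing these two points at $0$ and $\infty$ presents $\Mr$ as a quotient of $(\CP^1)^{m-2}$ by a subtorus.
\end{proof}

\subsection{Bending systems and corners}

Fix a triangulation $\cT$. An \emph{edge} is a side or a diagonal of $\cT$, so there are $2m-3$ edges. We extend $\bu=(u_e)_{e\in\cT}$ to all edges by putting $u_i=r_i$ for side $i$. A corner $c$ has two \emph{legs} $e,f$ and an \emph{opposite edge} $g$. Set
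\[
\ell_c(\bu)\coloneqq u_e+u_f-u_g .
\]
Then $\Int\Delta_\cT$ is the non-empty bounded set on which all $\ell_c$ are positive. Bending once around the diagonal $e$ gives a loop $\vartheta_e$ in $L_\cT(\bu)$. These loops form a basis of the first homology, and their orientations are fixed in Lemma~\ref{lem:area}. We put $\vartheta_e=0$ when $e$ is a side.

For distinct sides $i$ and $j$, let $\pi_{ij}$ be the set of corners cut off by the path from $i$ to $j$. The legs of such a corner are the two edges through which the path enters and leaves the triangle. In particular, $\pi_{i-1,i}$ is the set of corners at the vertex $i$.

\section{Potential functions and the mirror cluster variety}

The aim of this section is to state the results from Floer theory that we use, and to reduce Theorem~\ref{thmA} to a precise description of the disks.

\subsection{Disk potential functions}

Let $U_\Lambda\subset\Lambda^*$ be the group of elements of valuation zero. Let $L$ be a Lagrangian torus in a closed symplectic manifold $X$ with a compatible almost complex structure. We always use the spin structure of a translation invariant framing. Call $L$ \emph{positive} if every non-constant stable disk, sphere bubbles allowed, has Maslov index at least two.

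For positive $L$, each class $\beta$ of index two has an open Gromov--Witten invariant $n_\beta$. It is the virtual degree of the evaluation map on stable disks with one boundary marked point, see \cite[Appendix 1]{FOOO2}. If the fiber over some point consists of regular smooth disks at which the evaluation map is a local diffeomorphism, then $n_\beta$ is their signed number. The \emph{disk potential function} is
\[
W_L(\rho)=\sum_\beta n_\beta T^{\omega(\beta)}\rho(\partial\beta),\qquad\rho\in\mathrm{Hom}(H_1(L),U_\Lambda).
\]

\begin{theorem}[\cite{Cho1,Cho2,FOOO,FOOO2,AFOOO}]\label{thm:floer}
Let $L$ be a positive torus.
\begin{enumerate}
\item Let $\chi\colon H_2(X,L)\to U_\Lambda$ be a homomorphism, that is, a local system together with a bulk deformation of degree two. If $\sum n_\beta T^{\omega(\beta)}\chi(\beta)\,\partial\beta=0$ in $H_1(L;\Lambda)$, then the Floer cohomology twisted by $\chi$ has the same rank as $H^*(L)$, and $L$ is not displaceable.
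\item Let $\rho$ be a critical point of $W_L$. The closed-open map $QH^*(X;\Lambda)\to HF^*(L,\rho)$ is a unital algebra homomorphism. It sends the class of a divisor $D$ disjoint from $L$ to $\sum(\beta\cdot D)\,n_\beta T^{\omega(\beta)}\rho(\partial\beta)$ times the unit.
\item If this critical point is non-degenerate, then $HF^*(L,\rho)$ is the Clifford algebra of a non-degenerate quadratic form of rank $\dim L$.
\end{enumerate}
\end{theorem}

A change of almost complex structure or a Hamiltonian isotopy carries $(L,\rho)$ to a Lagrangian with a weak bounding cochain. It preserves the potential value, the Floer algebra and the closed-open map \cite{FOOO,AFOOO}. So we may compute with a different complex structure for each torus. As in \cite{AFOOO}, Fukaya categories are built on finite collections of such objects, and a subscript fixes the potential value. Theorem~\ref{thmC}(2) refers to any collection containing our tori, perturbed into general position.

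\begin{theorem}[\cite{AFOOO}; see \cite{Sh} for the monotone case]\label{thm:generation}
If the closed-open map from $QH^*(X;\Lambda)$ to the Hochschild cohomology of a finite collection of objects is injective, then this collection split-generates every Lagrangian with a weak bounding cochain.
\end{theorem}

\subsection{The cluster variety}

For $\mathbf a\in(\Lambda^*)^m$, define $\check X(\mathbf a)$, $h_i$ and $W=\sum h_i$ as in \eqref{eq:mirror}, with $p_{i,i+1}=a_i$. A point of $\check X(\mathbf a)$ is a tuple of vectors $\xi_1,\dots,\xi_m\in\Lambda^2$ modulo $\mathrm{SL}(2,\Lambda)$, where $p_{j,k}=\det(\xi_j,\xi_k)$ for $j<k$. With $\xi_{i+m}\coloneqq-\xi_i$ we have
\[
a_{i-1}^{-1}\xi_{i-1}+a_i^{-1}\xi_{i+1}=h_i\xi_i .
\]
Hence $h_1,\dots,h_m$ generate the coordinate ring.

On the chart $\cU_\cT$, attach the monomial $z_c\coloneqq p_g/(p_ep_f)$ to the corner with legs $e,f$ and opposite edge $g$. For vertices $i,j,k,l$ in cyclic order, the Pl\"ucker relation reads
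\[
\frac{p_{j,k}}{p_{i,j}p_{i,k}}+\frac{p_{k,l}}{p_{i,k}p_{i,l}}=\frac{p_{j,l}}{p_{i,j}p_{i,l}}.
\]
Summing around the vertex $i$, we get
\begin{equation}\label{eq:hsum}
h_i=\sum_{c\in\pi_{i-1,i}}z_c,\qquad W=\sum_c z_c .
\end{equation}

\begin{lemma}\label{lem:color}
Color the vertices of a polygon so that adjacent vertices have different colors and at least three colors occur. Then there is a triangulation in which no diagonal joins two vertices of the same color.
\end{lemma}

\begin{proof}
If some color occurs only once, take all diagonals from that vertex. Otherwise cut off a vertex whose two neighbors have different colors. One exists because the coloring is not alternating. All colors survive, and we conclude by induction.
\end{proof}

Color each vertex $j$ by the line spanned by $\xi_j$. If only two colors occur, then $m$ is even and $a_1a_3\cdots=\pm a_2a_4\cdots$. So \emph{for generic $\br$ the cluster charts cover $\check X_\br$}, and $\check X_\br$ is smooth. This description of the points outside the charts is known, see \cite{BM,CGSS}.

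\subsection{Disks and corners}

Section~\ref{sec:model} constructs compatible complex structures $J_t$, $t>0$, on $\Msm$. They depend on $\cT$, and each identifies $\Msm$ with the space of stable configurations. We use this identification to transport $D_{ij}$ and $Z$.

\begin{theorem}\label{thm:disks}
Let $\bu\in\Int\Delta_\cT$ and $L=L_\cT(\bu)$. The following hold for all sufficiently small $t$.
\begin{enumerate}
\item $L$ is disjoint from every $D_{ij}$. Non-constant $J_t$-holomorphic disks bounded by $L$ have Maslov index at least two, and those of index two are regular.
\item Through almost every point of $L$ there is exactly one disk of index two for each admissible corner $c$, and no other. This disk counts with sign $+1$, and has area $\ell_c(\bu)$ and boundary class $\vartheta_e+\vartheta_f-\vartheta_g$. Its intersection number with $D_{ij}$ is $1$ if $c\in\pi_{ij}$ and $0$ otherwise.
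\item If $\br$ is generic and $c_1$ is nef, then $L$ is positive, and no other stable disk of index two passes through almost any given point.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{sec:count}.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Identify $(L_\cT(\bu),\rho)$ with the point of $\cU_\cT^\circ$ given by
\begin{equation}\label{eq:coordinates}
p_e=T^{-u_e}\rho(\vartheta_e)^{-1}.
\end{equation}
The disk of the corner $c$ then has weight $z_c$. So (1) and (2) follow from Theorem~\ref{thm:disks}, and (3) follows from \eqref{eq:hsum}.
\end{proof}

\begin{remark}
If all pairs are short, then in every chart $h_i$ counts the disks meeting $D_{i-1,i}$. Since the $h_i$ generate the coordinate ring, the cluster transformations are the only identifications of the charts that preserve these counts. It is in this sense that the disks determine $\check X_\br$.
\end{remark}

\begin{example}
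Let $m=5$ and $\cT=\{(1,3),(1,4)\}$. Write $y_1=p_{1,3}$ and $y_2=p_{1,4}$, and omit the powers of $T$. For $\br=(2,2,2,4,4)$, the only pair that is not short is $\{4,5\}$. It removes the monomial $y_2$ and leaves
\[
y_1+\frac2{y_1}+\frac{y_2}{y_1}+\frac{y_1}{y_2}+\frac1{y_1y_2}+\frac2{y_2}.
\]
This is one of the three potentials stated without proof in \cite[Appendix A]{KLZ}. The other two follow in the same way.
\end{example}

\section{Complex structures adapted to a triangulation}\label{sec:model}

The goal of this section is to construct $J_t$ and to show that, as $t\to0$, the Pl\"ucker coordinates become monomials on the bending torus.

\subsection{A symplectic quotient}

To each side $i$ attach a vector $x_i\in\C^2$. To each diagonal $e$, shared by triangles $s$ and $s'$, attach $2\times2$ matrices $A_{ss'}$ and $A_{s's}=\adj A_{ss'}$. The adjugate is a unitary linear involution, so these data form a Hermitian vector space $V\simeq(\C^2)^m\times(\C^4)^n$. The group $K=\prod_s\mathrm{SU}(2)$, with one factor for each triangle, acts by
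\[
x_i\mapsto k_sx_i\quad(i\subset s),\qquad A_{ss'}\mapsto k_sA_{ss'}k_{s'}^{-1}.
\]
Its moment map has the components $\Phi_s=\sum_{i\subset s}\Phi(x_i)+\sum_{s'}\Phi(A_{ss'})$. For $t>0$, let $V_t\subset V$ be the submanifold on which all matrices have determinant $t$, and put
\[
C_t\coloneqq\{(x,A)\in V_t : x\neq0,\ \Phi_s=0\text{ for all }s\}/K .
\]
The action is free here, so $C_t$ is a K\"ahler manifold, and $\theta$ descends to it. The torus $G\coloneqq(\bS^1)^m/\{\pm1\}$ acts on $C_t$ by scaling the $x_i$. If the path from side $i$ to side $j$ crosses the triangles $s_0,\dots,s_\delta$, define the invariant polynomial
\[
P_{ij}\coloneqq\det\big(x_i,\ A_{s_0s_1}\cdots A_{s_{\delta-1}s_\delta}x_j\big).
\]
Note that $P_{ij}$ is indexed by sides, whereas the mirror variable $p_{j,k}$ is indexed by vertices.

\begin{proposition}\label{prop:model}
\leavevmode
\begin{enumerate}
\item $C_t$ is $G$-equivariantly symplectomorphic to $\{x\neq0:\sum\Phi(x_i)=0\}/\mathrm{SU}(2)$. In particular, its reduction at $|x_i|^2=2r_i$ is $\Mr$. The length of the diagonal between $s$ and $s'$ corresponds to $|\Phi(A_{ss'})|$.
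\item $C_t$ is biholomorphic to the punctured affine cone over $\mathrm{Gr}(2,\C^m)$, and the $P_{ij}$ are non-zero multiples of the Pl\"ucker coordinates.
\item A $G_\C$-orbit contains a point over $\Msm$ if and only if all $x_i$ are non-zero and the corresponding configuration in $(\CP^1)^m$ is stable.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The dual graph of $\cT$ is a tree. By polar decomposition, each $K$-orbit in $V_t$ contains a point at which all matrices are positive Hermitian, and this point is unique up to the diagonal $\mathrm{SU}(2)$. On this slice $\Phi(A_{s's})=-\Phi(A_{ss'})$. So the equations $\Phi_s=0$ say that $\sum\Phi(x_i)=0$, and that $\Phi(A_{ss'})$ is the sum of the $\Phi(x_i)$ over the sides in the half of the polygon containing $s'$. The map $\Phi$ is a diffeomorphism from the positive matrices of determinant $t$ onto $\R^3$, so the matrices are smooth functions of $x$. They do not contribute to the symplectic form, because $\theta$ vanishes on Hermitian matrices.

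(2) The group $K_\C$ brings all matrices to $\sqrt t\,\mathrm{Id}$, uniquely up to the diagonal $\mathrm{SL}(2,\C)$, and then $P_{ij}=t^{\delta/2}\det(x_i,x_j)$. Hence $V_t/\!\!/K_\C=(\C^2)^m/\!\!/\mathrm{SL}(2,\C)$. Now apply the Kempf--Ness theorem.

(3) Clearly the $x_i$ must be non-zero. Start from a point with all matrices equal to $\sqrt t\,\mathrm{Id}$. After minimizing over the scalings of the $x_i$, the Kempf--Ness function is, up to a constant,
\[
\sum_{e\in\cT}t\,\|g_sg_{s'}^{-1}\|^2+\sum_i2r_i\log|g_{s(i)}x_i|^2
=\sum_{e\in\cT}2t\cosh d(o_s,o_{s'})+\sum_i2r_i\,b_i(o_{s(i)}).
\]
Here $s(i)$ is the triangle containing side $i$, $o_s$ is the point of hyperbolic $3$-space given by $g_s\in\mathrm{SL}(2,\C)$, and $b_i$ is a Busemann function of $[x_i]$. The polygons not contained in a line are those with finite stabilizer. So the orbit contains one exactly when this convex function tends to $+\infty$ at infinity. The $b_i$ are Lipschitz and $\cosh$ is superlinear, so this happens exactly when $\sum r_ib_i(o)$ tends to $+\infty$ at infinity. The latter is the Kempf--Ness function for \eqref{eq:quotient}, and it does so exactly for stable configurations.
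\end{proof}

Let $C_t^{\mathrm{st}}$ be the union of the orbits in (3). It is a holomorphic principal $G_\C$-bundle over $\Msm$, and we define $J_t$ to be the quotient complex structure. The divisor $D_{ij}$ is cut out by $P_{ij}$. Its class is that of the line bundle associated with the weight of $P_{ij}$, so by (1) it depends on neither $t$ nor $\cT$.

\subsection{The toric limit}

Fix $\bu\in\Int\Delta_\cT$. Let $\hL_t\subset C_t$ be the preimage of $L=L_\cT(\bu)$ in the level set $\{|x_i|^2=2r_i\}$. It is Lagrangian, of dimension $2m-3$.

Consider the collections of vectors $x_{s,e}\in\C^2$, one for each edge $e$ of each triangle $s$, such that
\[
|x_{s,e}|^2=2u_e,\qquad\sum_{e\subset s}\Phi(x_{s,e})=0 .
\]
For each $s$, the three vectors $\Phi(x_{s,e})$ form a non-degenerate triangle, unique up to rotation. So $(\bS^1)^3/\{\pm1\}$ acts simply transitively on the triples modulo $\mathrm{SU}(2)$. For a corner $c$ of $s$ with legs $e,f$, taken in a fixed order, $\det(x_{s,e},x_{s,f})$ has constant non-zero modulus. Let $\zeta_c$ be its phase. The $\zeta_c$ identify the space of collections modulo $K$ with a product of circles, one for each corner. Let $\mathbb T$ be the quotient of this torus by the circle actions
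\begin{equation}\label{eq:circles}
(x_{s,e},x_{s',e})\mapsto(\zeta x_{s,e},\zeta^{-1}x_{s',e}),\qquad e\in\cT .
\end{equation}

\begin{lemma}\label{lem:limit}
There are diffeomorphisms $\iota_t\colon\mathbb T\to\hL_t$ such that, as $t\to0$, each $P_{ij}\circ\iota_t$ converges in $C^\infty$ to a non-zero multiple of $\prod_{c\in\pi_{ij}}\zeta_c$.
\end{lemma}

\begin{proof}
Order the two triangles $s,s'$ at each diagonal $e$. Put $x_i=x_{s(i),i}$ and
\[
A^0_{ss'}=(2u_e)^{-1/2}\,x_{s,e}\det(x_{s',e},\,\cdot\,).
\]
Then $\Phi(A^0_{ss'})=\Phi(x_{s,e})$ and $\Phi(A^0_{s's})=\Phi(x_{s',e})$. Every matrix with $\det=0$ and $|\Phi|=u_e$ arises in this way, uniquely up to \eqref{eq:circles}. Define $\sigma$ by $u_e\sinh2\sigma=t$, and put
\[
A^t\coloneqq\cosh\sigma\cdot A^0+\sinh\sigma\cdot(\adj A^0)^* .
\]
If $A^0=\sqrt{2u_e}\,k\diag(1,0)\,k'$ with $k,k'\in\mathrm{SU}(2)$, then
\begin{equation}\label{eq:At}
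A^t=\sqrt{2u_e}\,k\diag(\cosh\sigma,\sinh\sigma)\,k' .
\end{equation}
The map $A^0\mapsto A^t$ is the restriction of an invertible real linear map. By \eqref{eq:At}, it is an equivariant diffeomorphism onto $\{\det=t,\ |\Phi|=u_e\}$ that preserves both moment maps. This defines $\iota_t$. Since $A^t\to A^0$ smoothly, the limit of $P_{ij}\circ\iota_t$ is found by substituting $A^0$. The result is a constant times the product of the determinants of the corners in $\pi_{ij}$.
\end{proof}

Put $\Gamma\coloneqq H_1(\mathbb T)\simeq H_1(\hL_t)$. This lattice is generated by the classes $\beta_c$ of the circles of the corners. Let $\gamma_e$ be the loop that rotates the phase of $x_{s,e}$. By \eqref{eq:circles}, it does not depend on the choice of $s\supset e$. For either choice,
\begin{equation}\label{eq:relation}
\gamma_e=\beta_c+\beta_{c'},\quad\text{where $c,c'$ are the two corners of $s$ with leg $e$.}
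\end{equation}
Hence $2\beta_c=\gamma_e+\gamma_f-\gamma_g$, and the $2m-3$ classes $\gamma_e$ form a basis of $\Gamma\otimes\Q$.

The manifold $C_t$ is the quotient of the space of $2\times m$ matrices of rank two by $\mathrm{SL}(2,\C)$. So it is $2$-connected, and $\pi_2(C_t,\hL_t)\simeq\Gamma$.

\begin{lemma}\label{lem:area}
The class $\beta_c$ has area $\ell_c(\bu)$. For a suitable orientation of the bending loops, its boundary projects to $\vartheta_e+\vartheta_f-\vartheta_g\in H_1(L)$.
\end{lemma}

\begin{proof}
It suffices to show that $\int_{\gamma_e}\theta=2u_e$ and that $\gamma_e$ projects to $2\vartheta_e$. This is clear for a side. For a diagonal, $\gamma_e$ replaces the middle factor of \eqref{eq:At} with $\diag(e^{\sqrt{-1}\phi}\cosh\sigma,e^{-\sqrt{-1}\phi}\sinh\sigma)$, where $0\leq\phi\leq2\pi$. So the integral is $2u_e(\cosh^2\sigma-\sinh^2\sigma)$. Returning to the slice of positive matrices rotates one half of the polygon around the diagonal by the angle $2\phi$.
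\end{proof}

\section{Classification of effective disk classes}

In this section, we show that the $\beta_c$ are the only classes of Maslov index at most two that can contain a non-constant holomorphic disk in $(C_t,\hL_t)$. For the Grassmannian, the corresponding list of disks is due to Nohara--Ueda \cite{NU1}. We give a direct argument for our complex structure, which also locates the disks.

Choose a side $k$ as the \emph{root}. For each triangle $s$, let $c(s)$ be the corner opposite to the edge of $s$ that faces the root, and choose sides $i_s,j_s$ with $c(s)\in\pi_{i_sj_s}$. Every corner has the form $c(s)$ for a suitable root.

\begin{lemma}\label{lem:chart}
The map
\[
F\coloneqq\Big((P_{ki})_{i\neq k},\ \Big(\frac{P_{i_sj_s}}{P_{ki_s}P_{kj_s}}\Big)_s\Big)
\]
is a biholomorphism from $\{P_{ki}\neq0\text{ for all }i\neq k\}\subset C_t$ onto $(\C^*)^{m-1}\times\C^{m-2}$. After rescaling its components by constants, $F\circ\iota_t$ converges in $C^\infty$ to a group isomorphism $\mathbb T\to(\bS^1)^{2m-3}$. This isomorphism sends $\beta_{c(s)}$ to the circle of the coordinate indexed by $s$.
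\end{lemma}

\begin{proof}
On this open subset of the cone we may take $x_k=(1,0)$ and $x_i=b_i(\eta_i,1)$, where $b_i\in\C^*$ and $(\eta_i)$ is defined up to a common translation. The components of $F$ are non-zero multiples of $b_i$ and of $\eta_{i_s}-\eta_{j_s}$. The pair $\{i_s,j_s\}$ joins the two groups of sides lying below $s$. By induction from the leaves, these pairs form a spanning tree on the sides other than $k$. This proves the first claim.

By Lemma~\ref{lem:limit}, the rescaled limit is a homomorphism between tori of the same dimension. The corner $c(s)$ lies in no $\pi_{ki}$, and lies in $\pi_{i_{s'}j_{s'}}$ only for $s'=s$. So $\beta_{c(s)}$ has the stated image. The last corner of $\pi_{ki}$ lies on no other path from $k$. Hence the map is surjective on first homology, and is an isomorphism.
\end{proof}

For small $t$, the torus $F(\hL_t)$ is therefore isotopic to a product of circles through totally real tori. It follows that every $\beta_c$ has Maslov index two.

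By Lemma~\ref{lem:limit}, no $P_{ij}$ vanishes on $\hL_t$ for small $t$. Its winding number $\nu_{ij}\colon\Gamma\to\Z$ satisfies $\nu_{ij}(\beta_c)=1$ if $c\in\pi_{ij}$, and $\nu_{ij}(\beta_c)=0$ otherwise.

\begin{lemma}\label{lem:cone}
If $\beta\in\Gamma$ satisfies $\nu_{ij}(\beta)\geq0$ for all $i,j$, then $\beta=\sum k_c\beta_c$ with integers $k_c\geq0$.
\end{lemma}

\begin{proof}
Start with any integral expression for $\beta$, and go through the diagonals in order of decreasing distance from the root. At the diagonal $e$, consider the two corners with leg $e$ in the triangle farther from the root. Use \eqref{eq:relation} to make the smaller of their two coefficients zero, compensating in the other triangle at $e$. Later steps do not change these two coefficients.

At the end, every edge other than the root starts a path, possibly empty, that leads away from the root to a side and cuts off only corners with coefficient zero. The corners not yet known to have non-negative coefficient are the $c(s)$ and the two corners with leg $k$. Extending any one of them by such paths gives a set $\pi_{ij}$ in which all other corners have coefficient zero. So its coefficient is $\nu_{ij}(\beta)\geq0$.
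\end{proof}

\begin{proposition}\label{prop:classes}
For small $t$, every non-constant holomorphic disk in $(C_t,\hL_t)$ has Maslov index at least two. If the index is two, then its class is one of the $\beta_c$.
\end{proposition}

\begin{proof}
By the argument principle, $\nu_{ij}$ counts the zeros of $P_{ij}$ on the disk. So the class is $\sum k_c\beta_c$ with $k_c\geq0$. It is non-zero because the area is positive, and its index is $2\sum k_c$.
\end{proof}

\section{Computation of the disk counts}\label{sec:count}

We now count the disks in each class $\beta_c$, and then decide which of them descend to the polygon space.

\subsection{Disks in the cone}

Let $\widehat Z\subset C_t$ be the locus where at least two of the $P_{ij}$, $i<j$, vanish. It has complex codimension two and, for small $t$, is disjoint from $\hL_t$.

\begin{proposition}\label{prop:count}
For small $t$, the holomorphic disks in the class $\beta_c$ are regular, and their evaluation map to $\hL_t$ is an orientation preserving diffeomorphism. The boundaries of those that meet $\widehat Z$ cover a null set of $\hL_t$.
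\end{proposition}

\begin{proof}
Choose a root with $c=c(s)$, and put $d=2m-3$. Since $\nu_{ki}(\beta_c)=0$, the disks lie in the chart of Lemma~\ref{lem:chart}. Conversely, by the argument principle, a disk in $(\C^d,F(\hL_t))$ with this boundary class stays in $(\C^*)^{m-1}\times\C^{m-2}$. So we may count in $\C^d$. We list the coordinate indexed by $s$ first.

For the limit torus $(\bS^1)^d$, the disks are $z\mapsto(z,\phi)$ with $\phi\in(\bS^1)^{d-1}$. They are regular and count with sign $+1$ by \cite{CO}. Carry $F(\hL_t)$ to $(\bS^1)^d$ by compactly supported diffeomorphisms converging smoothly to the identity. The transported complex structures converge to the standard one, so they are tame for small $t$. The disks are uniformly bounded by the maximum principle, and cannot bubble because their class has the least positive area. By Gromov compactness and the implicit function theorem, for small $t$ they are regular and form a single family
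\[
\Theta\colon\mathbb D\times(\bS^1)^{d-1}\to\C^d
\]
that is $C^1$-close to the inclusion. This proves the first claim.

Stratify $\widehat Z$ by complex manifolds $Z'$ of dimension at most $d-2$. Let $E=\Theta^{-1}(Z')$, and for $q\in E$ let $E_q=(d_q\Theta)^{-1}(TZ')$. Let $\mathrm{pr}$ be the projection to $(\bS^1)^{d-1}$. The vectors $\partial_z\Theta,\partial_{\phi_1}\Theta,\dots,\partial_{\phi_{d-1}}\Theta$ form a complex basis. If $d\,\mathrm{pr}$ were surjective on $E_q$, then $TZ'$ would contain $d-1$ independent vectors of the form $\partial_{\phi_j}\Theta+c_j\partial_z\Theta$. So it is not surjective.

Near a point with $\dim E_q=l$, a subset of the equations of $E$ cuts out an $l$-dimensional manifold $N\supset E$. At each $q'\in E\cap N$ with $\dim E_{q'}=l$ we have $T_{q'}N=E_{q'}$, so $q'$ is a critical point of $\mathrm{pr}|_N$. Countably many such critical sets cover $E$. By Sard's theorem, $\mathrm{pr}(E)$ is a null set.
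\end{proof}

\subsection{Disks in the polygon space}

The following lemma is the abelian case of the correspondence in \cite{Kim}.

\begin{lemma}\label{lem:descent}
Let $X^{\mathrm{st}}\to M$ be the holomorphic principal $H_\C$-bundle of a K\"ahler reduction by a free action of a torus $H$. Let $\hL$ be a Lagrangian torus in the level set on which $H$ acts by translations. Projection gives a bijection from the holomorphic disks in $(X^{\mathrm{st}},\hL)$ modulo $H$ to those in $(M,\hL/H)$. It preserves area, Maslov index, regularity and signs.
\end{lemma}

\begin{proof}
A disk in $M$ has a holomorphic lift, because the bundle is trivial over it. There is a unique $\phi\colon\partial\mathbb D\to\mathfrak h$ such that $\exp(\sqrt{-1}\phi)$ moves the boundary of the lift into the level set. There is a holomorphic map $\mathbb D\to\mathfrak h_\C$ whose imaginary part on the boundary is $\phi$, and it is unique up to a constant in $\mathfrak h$. This gives the bijection.

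The corrected lift is homotopic along the fibers, relative to its boundary, to a map into the level set. So the areas agree. The linearized problem upstairs is an extension of the one downstairs by the trivial problem $(\mathfrak h_\C,\mathfrak h)$, compatibly with the invariant framings. This gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disks}]
By Lemma~\ref{lem:descent}, the disks bounded by $L$ are the projections of those disks in $(C_t,\hL_t)$ that stay in $C_t^{\mathrm{st}}$. So (1) follows from Lemma~\ref{lem:limit} and Propositions~\ref{prop:classes} and~\ref{prop:count}.

A disk in the class $\beta_c$ meets $\{P_{ij}=0\}$ exactly when $c\in\pi_{ij}$, and then it does so once. If $c$ is not admissible, every such disk therefore leaves $C_t^{\mathrm{st}}$. Suppose that $c$ is admissible and that the disk misses $\widehat Z$. At each of its points all $x_i$ are non-zero, at most one pair of points coincides, and that pair is short. So the disk stays in $C_t^{\mathrm{st}}$. Now (2) follows from Proposition~\ref{prop:count} and Lemma~\ref{lem:area}.

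For (3), all spheres have $c_1\geq0$. By Lemma~\ref{lem:nef}(1), the non-constant ones with $c_1=0$ lie in $Z$, which is disjoint from $L$. So $L$ is positive, and a stable disk of index two with sphere components has one of two forms.

In the first, it contains a disk of index two that meets $Z$. By Proposition~\ref{prop:count}, the marked point then maps to a null set. In the second, its disk part is constant and lies on a sphere with $c_1=1$. Such a sphere is not free. The non-free rational curves lie in a countable union of proper subvarieties \cite[II.3.11]{Ko}, and this union meets the Lagrangian $L$ in a null set.
\end{proof}

\section{Critical points of the superpotential}

The aim of this section is to prove the algebraic part of Theorem~\ref{thmB}.

\subsection{Critical points and conics}

\begin{lemma}\label{lem:conic}
The critical scheme of $W$ on a cluster chart of $\check X(\mathbf a)$ is the locus where some quadratic form $Q$ satisfies $Q(\xi_i)=1$ for all $i$. This form is unique.
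\end{lemma}

\begin{proof}
For a triangle $s=\{i<j<k\}$, there is a unique quadratic form $Q_s$ with value $1$ at $\xi_i,\xi_j,\xi_k$. We use the same letter for its polarization. By \eqref{eq:hsum}, the triangle contributes
\[
W_s=\frac{p_{i,j}^2+p_{j,k}^2+p_{i,k}^2}{p_{i,j}\,p_{j,k}\,p_{i,k}}
\]
to $W$. Applying $Q_s$ to the relation $p_{j,k}\xi_i-p_{i,k}\xi_j+p_{i,j}\xi_k=0$, solved for each term in turn, gives
\[
p_e\frac{\partial W_s}{\partial p_e}=\pm\frac{2\,Q_s(\xi,\xi')}{p_e}.
\]
Here $\xi,\xi'$ are the vectors at the ends of $e$, and the sign is $+$ exactly for $e=(i,k)$. A diagonal gets opposite signs from its two triangles $s$ and $s'$. So its critical equation is $Q_s(\xi,\xi')=Q_{s'}(\xi,\xi')$, which is equivalent to $Q_s=Q_{s'}$.
\end{proof}

For the rest of the section, $\br$ is generic and $a_i=T^{-r_i}$. Then
\begin{equation}\label{eq:nosum}
\textstyle\sum\pm a_i\neq0\quad\text{for all choices of signs,}
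\end{equation}
since otherwise the sides would split into pairs of equal length.

If $Q$ were degenerate, we could take $Q(x,y)=x^2$ and $\xi_i=\pm(1,\eta_i)$, contradicting \eqref{eq:nosum}. So we may take $Q(x,y)=\lambda xy$ with $\lambda\neq0$, and $\xi_j=(b_j^{-1},b_j/\lambda)$. Then $\lambda p_{j,k}=b_k/b_j-b_j/b_k$ for $j<k$. The ratios $y_i=b_{i+1}/b_i$ satisfy
\begin{equation}\label{eq:critical}
y_i-y_i^{-1}=\lambda a_i\quad(1\leq i\leq m),\qquad y_1\cdots y_m=-1,\qquad\lambda\neq0 .
\end{equation}
Conversely, each solution gives a critical point. Each critical point comes from exactly two solutions, $(\lambda,y)$ and $(-\lambda,y^{-1})$, one for each ordering of the isotropic lines of $Q$. These are the classical equations of a polygon with sides $a_i$ inscribed in a circle, compare \cite{Ro}.

Put $w_i\coloneqq(y_i+y_i^{-1})/a_i$. A direct computation gives
\begin{equation}\label{eq:w}
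w_i^2=\lambda^2+4T^{2r_i},\qquad 2h_i=w_{i-1}+w_i .
\end{equation}
Let $\tau\coloneqq\val\lambda$ and $\kappa_i\coloneqq\lambda a_i$. If $r_i\neq\tau$, the two roots $y_i$ are distinguished by a sign $\epsilon_i$, and
\begin{equation}\label{eq:expansion}
\begin{aligned}
y_i&=\epsilon_i\kappa_i^{\epsilon_i}\exp\big(\epsilon_if_+(\kappa_i^{-2})\big),&\lambda/w_i&=\epsilon_i(1-2\kappa_i^{-2}+\cdots)&&\text{if }r_i>\tau,\\
y_i&=\epsilon_i\exp\big(\epsilon_if_-(\kappa_i)\big),&\lambda/w_i&=\epsilon_i(\kappa_i/2+\cdots)&&\text{if }r_i<\tau.
\end{aligned}
\end{equation}
Here $f_+(x)=x+\cdots$ is a real power series and $f_-(x)=\operatorname{arcsinh}(x/2)$.

\subsection{Non-degeneracy}

\begin{proposition}\label{prop:morse}
At each solution of \eqref{eq:critical}, all $w_i$ are non-zero and $\sum1/w_i\neq0$. Consequently, all critical points of $W_\br$ are non-degenerate.
\end{proposition}

\begin{proof}
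If $r_i=r_j$, then $w_i=\pm w_j$, and $w_i=-w_j$ implies $y_iy_j=-1$. Discard disjoint pairs with $r_i=r_j$ and $w_i=-w_j$ for as long as possible. The remaining set $I$ is non-empty because $\br$ is generic, and within $I$ equal lengths have equal $y_i$. Split $I$ into $I_+,I_0,I_-$ according to whether $r_i>\tau$, $r_i=\tau$ or $r_i<\tau$. Put
\[
k_+=\sum_{I_+}\epsilon_i,\qquad k_0=|I_0|,\qquad\Sigma_+=\sum_{I_+}\epsilon_if_+(\kappa_i^{-2}),\qquad\Sigma_-=\sum_{I_-}\epsilon_if_-(\kappa_i).
\]
In each of $\Sigma_\pm$, summands of equal valuation are equal. So $\Sigma_\pm=0$ only if $I_\pm$ is empty.

Let $\kappa=\lambda T^{-\tau}$. Let $y$ be a root of $y-y^{-1}=\kappa$, chosen equal to $y_i$ for $i\in I_0$. Both have valuation zero. In the equation $\prod_Iy_i=\pm1$ the powers of $T$ must cancel, which leaves
\begin{equation}\label{eq:product}
\kappa^{k_+}y^{k_0}\exp(\Sigma_++\Sigma_-)=\pm1 .
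\end{equation}

Suppose that some $w_j$ vanishes. Then $\kappa=\pm2\sqrt{-1}$, $y=\pm\sqrt{-1}$ and $k_0\leq1$. The constant term of \eqref{eq:product} gives $k_+=k_0=0$, and so $\Sigma_++\Sigma_-=0$. But $\Sigma_+$ has real coefficients and $\Sigma_-$ has imaginary ones. Both must vanish, so $I$ is empty, a contradiction.

Suppose next that $\sum1/w_i=0$. The discarded pairs cancel, so $\sum_I\lambda/w_i=0$. We distinguish two cases.

\smallskip
\noindent\textbf{Case 1.} Assume that $k_0=0$. By \eqref{eq:expansion}, the constant term of $\sum_I\lambda/w_i$ is $k_+$, so $k_+=0$. Then \eqref{eq:product} gives $\Sigma_+=-\Sigma_-$, and both are non-zero. By \eqref{eq:expansion}, the sum $\sum_I\lambda/w_i$ has the same leading term as $-2\Sigma_++\Sigma_-=3\Sigma_-$. So it is not zero.

\smallskip
\noindent\textbf{Case 2.} Assume that $k_0>0$. Multiply the sum by $y+y^{-1}$ and take constant terms, which we mark with a bar. We get
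\[
k_+(\bar y+\bar y^{-1})+k_0(\bar y-\bar y^{-1})=0 .
\]
Since $\bar y-\bar y^{-1}=\bar\kappa\neq0$, the integers $A=2k_+$, $B=k_0-k_+$ and $C=-k_0-k_+$ are all non-zero, and
\[
\bar y^2=-B/C,\qquad\bar\kappa^2=-A^2/(BC).
\]
The constant term of \eqref{eq:product} now gives $|A|^A|B|^B|C|^C=1$. As $A+B+C=0$, this says $a^ab^b=(a+b)^{a+b}$ for some positive integers $a,b$, which is impossible.

\smallskip
Finally, by Lemma~\ref{lem:conic}, a tangent vector to the critical scheme lifts to a first order deformation of a solution of \eqref{eq:critical}. It satisfies $w_i\,d\log y_i=d\lambda$ and $\sum d\log y_i=0$, so it vanishes.
\end{proof}

\subsection{Position and number of the critical points}

\begin{lemma}\label{lem:position}
A critical point lies in $\check X^\circ_\br$ if and only if $\tau>0$. If $\br$ is balanced, all critical points do.
\end{lemma}

\begin{proof}
Suppose that $\tau\leq0$. Then \eqref{eq:expansion} gives $w_i=\epsilon_i\lambda(1+\cdots)$ for all $i$, and $\val\prod y_i=0$ gives
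\begin{equation}\label{eq:tau}
\textstyle\sum\epsilon_ir_i=\tau\sum\epsilon_i .
\end{equation}
On $\check X_\br^\circ$, each $h_i$ has positive valuation by \eqref{eq:hsum}, because $\val z_c=\ell_c(\bu)$. By \eqref{eq:w}, the signs $\epsilon_i$ would then alternate, and \eqref{eq:tau} would contradict genericity. So the point is not in $\check X_\br^\circ$. Moreover, by \eqref{eq:tau}, the sums $\sum\epsilon_ir_i$ and $\sum\epsilon_i$ have strictly opposite signs. So some set of fewer than $m/2$ sides is not short, and $\br$ is not balanced.

Suppose that $\tau>0$. The condition $\val p_{j,k}\geq0$ is equivalent to $b_k^2/b_j^2\equiv1$ modulo terms of valuation at least $\tau$. So it defines an equivalence relation on the vertices, under which adjacent vertices are inequivalent.

We claim that there are at least three classes. Otherwise $m$ is even and $\val h_i\geq r_{i-1}+r_i$ for all $i$. By \eqref{eq:w}, we have $\val w_i>0$ and
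\[
h_i(w_{i-1}-w_i)=2(T^{2r_{i-1}}-T^{2r_i}).
\]
This forces $r_{i-1}=r_i$ for all $i$, contradicting genericity.

By Lemma~\ref{lem:color}, there is now a triangulation with $\val p_e<0$ for all edges $e$. For $e=(j,k)$ put $w_e=(b_k/b_j+b_j/b_k)/p_e$. As in \eqref{eq:w}, we have $w_e^2=\lambda^2+4p_e^{-2}$, and $2z_c=\pm w_e\pm w_f$ for a corner with legs $e,f$. Hence $\ell_c(\bu)=\val z_c>0$ for every corner.
\end{proof}

\begin{proposition}\label{prop:number}
Exactly $\dim H^*(\Mr;\Q)$ critical points of $W_\br$ lie in $\check X_\br^\circ$.
\end{proposition}

\begin{proof}
Let $R(\lambda)=\prod(1+y_1\cdots y_m)$, where the product runs over the $2^m$ choices of roots of $y_i-y_i^{-1}=\lambda a_i$. By symmetry, $R$ is a polynomial in $\lambda$. By Proposition~\ref{prop:morse}, near a non-zero root the $y_i$ are power series and each factor vanishes to order at most one. So the multiplicity of that root is the number of solutions of \eqref{eq:critical} over it. At $\lambda=0$, exactly $2^{m-1}$ factors vanish, each to order one by \eqref{eq:nosum}.

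For small $\tau=\val\lambda>0$, the expansions \eqref{eq:expansion} give
\[
\val R(\lambda)=\sum_{\epsilon\in\{\pm1\}^m}\min\Big(0,\ \sum_i\epsilon_i(\tau-r_i)\Big).
\]
A summand is non-zero exactly when $I=\{i:\epsilon_i=-1\}$ is short. So the slope in $\tau$ is $\sum_{I\text{ short}}(m-2|I|)$. By factoring $R$, we see that this slope is the number of roots of positive valuation, including $0$. Subtracting $2^{m-1}$ and dividing by two gives \eqref{eq:betti}. Lemma~\ref{lem:position} completes the proof.
\end{proof}

\section{Non-displaceable fibers and mirror symmetry}

In this section, we complete the proofs of Theorems~\ref{thmB} and~\ref{thmC}.

\subsection{Non-displaceable fibers}

The next criterion is an analogue for bending systems of Woodward's criterion for toric fibers \cite{Wo}. Finite dimensional Borel constructions were used for equivariant potentials in \cite{KLZ2}. Here we tune the size of the base to the critical point, so that ordinary Floer theory suffices.

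\begin{proposition}\label{prop:nondisp}
Let $\val a_i=-r_i$, and let $\bp\in\cU_\cT\subset\check X(\mathbf a)$ be a critical point of $W$ with $\bu=(-\val p_e)\in\Int\Delta_\cT$. Then no compactly supported Hamiltonian isotopy of $\Msm$ displaces $L_\cT(\bu)$.
\end{proposition}

\begin{proof}
Fix a small $t$. Let $Y\simeq\mathrm{Gr}(2,\C^m)$ be the reduction of $C_t$ by the diagonal circle of $G$ at the level of $\hL_t$, and let $L_Y$ be the image of $\hL_t$. By Propositions~\ref{prop:classes} and~\ref{prop:count} and Lemma~\ref{lem:descent}, all non-constant disks on $L_Y$ have index at least two. Those of index two lie in the classes $\beta_c$, each of which counts once.

Define $\chi\colon\Gamma\to U_\Lambda$ by restricting the homomorphism $\gamma_e/2\mapsto T^{-u_e}/p_e$. Then $T^{\ell_c(\bu)}\chi(\beta_c)=z_c(\bp)$. In $\sum_cz_c(\bp)\beta_c$, the coefficient of $\gamma_e$ for a diagonal $e$ is $-\frac12p_e\,\partial W/\partial p_e=0$. Split $G/\bS^1$ into circles, with orbit classes $\sigma_b\in H_1(L_Y)$. It follows that
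\[
\sum_cz_c(\bp)\,\partial\beta_c=\sum_{b=1}^k\lambda_b\sigma_b\quad\text{in }H_1(L_Y;\Lambda),
\]
where we keep only the $k$ circles with $\lambda_b\neq0$. Let $H$ be their product. Each $\lambda_b$ is a rational combination of the $z_c(\bp)$, so $\tau_b\coloneqq\val\lambda_b>0$.

Let $\mu_b$ be the moment map of the $b$-th circle on $Y$, normalized to vanish on $L_Y$. Choose $N\geq2$ with $N\tau_b>\max|\mu_b|$ for all $b$. Let the $b$-th circle also act by scalars on the $b$-th factor of $(\C^N)^k$, with coordinate $q_b$. Put
\[
Y'\coloneqq\{\mu_b+|q_b|^2=N\tau_b\text{ for all }b\}/H,\qquad
L'\coloneqq\big(L_Y\times\{|q_{bj}|^2=\tau_b\text{ for all }b,j\}\big)/H .
\]
By the choice of $N$, the function $\mu_b+|q_b|^2-N\tau_b$ is negative for small $|q_b|$ and positive for large $|q_b|$, uniformly on $Y$. So the Kempf--Ness function is proper on every orbit on which all $q_b$ are non-zero, and no other orbit meets the level set. Thus
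\[
Y'=\big(Y\times(\C^N\setminus0)^k\big)/H_\C ,
\]
a closed K\"ahler manifold that is a $Y$-bundle over $(\CP^{N-1})^k$.

The anticanonical bundle of $Y$ is generated by finitely many $H$-eigensections. Each gives a section of the vertical anticanonical bundle of $Y'$, twisted by a line bundle on the base whose degrees do not depend on $N$. One of these sections is not identically zero on any given sphere. So a sphere of degrees $d_b$ over the base has $c_1\geq(N-N_0)\sum d_b$, for a constant $N_0$ independent of $N$. Non-constant spheres in a fiber have $c_1\geq m$. For large $N$, all non-constant spheres in $Y'$ therefore have $c_1\geq2$.

By Lemma~\ref{lem:descent}, $L'$ is positive. Its disks of index two lie in the classes $\beta_c$ and in the classes $\delta_{bj}$ of the coordinate disks, which have area $\tau_b$. Each class counts once. We have $H_2(Y',L')=\Gamma\oplus\bigoplus\Z\delta_{bj}$, and we extend $\chi$ by $\chi(\delta_{bj})=\lambda_bT^{-\tau_b}$. Then
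\[
\sum_\beta n_\beta T^{\omega(\beta)}\chi(\beta)\,\partial\beta=\sum_b\lambda_b\Big(\sigma_b+\sum_j\partial\delta_{bj}\Big)=0\quad\text{in }H_1(L';\Lambda),
\]
because each bracket is the class of a circle orbit of $H$. By Theorem~\ref{thm:floer}(1), $L'$ is not displaceable.

Now we argue as in \cite{AM}. A Hamiltonian displacing $L_\cT(\bu)$ lifts to a $G$-invariant Hamiltonian on $Y$ displacing $L_Y$. This one descends to $Y'$ and displaces $L'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Propositions~\ref{prop:morse}, \ref{prop:number} and~\ref{prop:nondisp}, it remains to find a critical point in each $\cU^\circ_\cT$. The Laurent polynomial $W_\br|_{\cU_\cT}$ has coefficients with positive leading terms. Since $\Delta_\cT$ is bounded, its Newton polytope contains $0$ in its interior. By Judd--Rietsch \cite{JR}, such a polynomial has a critical point $\bp$ whose coordinates have positive leading terms.

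Let $\bu=(-\val p_e)$. The leading terms of the critical equations give a positive linear relation among the differentials of those $\ell_c$ that are smallest at $\bu$. The corresponding combination of the $\ell_c$ is constant, and it is positive on $\Int\Delta_\cT$. Hence $\min_c\ell_c(\bu)>0$.
\end{proof}

\begin{example}
Varying $\mathbf a$ produces continuous families, as in \cite{FOOO2}. Let $\br=(1,\dots,1)$ with $n$ even, and let $\cT$ consist of the diagonals $(1,j)$. Choose any $u_{1,j}\in(0,1]$ for $j=3,5,\dots,n+1$, and let the other diagonals have length $1$. Put $\eta_1=0$, $\eta_j=T^{-u_{1,j}}$ for these $j$, and $\eta_j=jT^{-1}$ for the remaining $j$. By Lemma~\ref{lem:conic} with $Q=x^2$, the vectors $\xi_j=(1,\eta_j)$ define a critical point to which Proposition~\ref{prop:nondisp} applies. So the non-displaceable torus of \cite{KLZ} belongs to a family of non-displaceable bending tori of dimension $n/2$.
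\end{example}

\subsection{Quantum cohomology and the Fukaya category}

\begin{proof}[Proof of Theorem~\ref{thmC}]
All pairs are short, and $c_1$ is nef by Lemma~\ref{lem:nef}. By Lemma~\ref{lem:position}, each critical point $\bp$ lies in some $\cU_\cT^\circ$. Through \eqref{eq:coordinates} it gives a torus with a local system, which we denote by $L_\bp$. By Theorem~\ref{thmA} and Proposition~\ref{prop:morse}, the local system is a non-degenerate critical point of the disk potential. By Theorems~\ref{thm:floer} and~\ref{thm:disks} and by \eqref{eq:hsum}, the closed-open map
\begin{equation}\label{eq:CO}
QH^*(\Mr;\Lambda)\to\prod_\bp HF^*(L_\bp)
\end{equation}
sends $[D_{i-1,i}]$ to $(h_i(\bp)\cdot1)_\bp$. The $h_i$ generate the coordinate ring of $\check X_\br$, so the image contains $\prod_\bp\Lambda\cdot1=\Jac(W_\br)$. By Proposition~\ref{prop:number}, this subalgebra has the same dimension as the source. Thus \eqref{eq:CO} is an isomorphism onto it. Since $c_1=\sum[D_{i-1,i}]$, this proves (1).

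The map \eqref{eq:CO} factors through Hochschild cohomology. By Theorem~\ref{thm:generation}, the $L_\bp$ split-generate. For $\bp\neq\bp'$, the quantum cohomology acts on $HF^*(L_\bp,L_{\bp'})$ through two different characters, so this group vanishes. Each $HF^*(L_\bp)$ is the non-degenerate Clifford algebra $\mathrm{Cl}_n$, which is intrinsically formal \cite[Section 6.1]{Sh}. Hence $D^\pi\mathrm{Fuk}(\Mr)_\varpi$ is a direct sum of copies of $D^\pi(\mathrm{Cl}_n)$, one for each critical point with value $\varpi$. By \cite{Dy,Or}, the split-closed category of matrix factorizations of a Morse function on a smooth affine $n$-fold has the same description.
\end{proof}

\begin{example}
Let $\br=(1,\dots,1)$ with $m$ odd. In \eqref{eq:critical}, each $y_i$ is $e^{\sqrt{-1}\phi}$ or $-e^{-\sqrt{-1}\phi}$ for a single angle $\phi$, and $W_\br=\sum w_i$. So the eigenvalues of quantum multiplication by $c_1$ are
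\[
2(m-2k)\cos\phi\cdot T,\qquad 0\leq k<m/2,\quad 0<\phi<\pi,\quad e^{\sqrt{-1}(m-2k)\phi}=(-1)^{k+1},
\]
where each pair $(k,\phi)$ is counted $\binom mk$ times. For $m=5$ and $T=1$ we recover the spectrum of the quintic del Pezzo surface, namely $(5\pm5\sqrt5)/2$ together with $-3$ five times.
\end{example}

\appendix
\section{A polygon space of heptagons}\label{app}

This appendix shows that Theorem~\ref{thmC}(1) cannot be extended to all generic tuples. Choose $r_1,\dots,r_6$ close to $1$ with $r_4+r_5+r_6<r_1+r_2+r_3$. Choose $r_7>0$ smaller than every $|\sum_{i\leq6}\pm r_i|$. We take $r_1,\dots,r_7$ linearly independent over $\Q$. All pairs of sides are short. Let $\Jac^\circ(W_\br)$ be the algebra of functions on the set of critical points in $\check X_\br^\circ$.

\begin{proposition}
For this $\br$, there is no homomorphism of $\Lambda$-algebras $QH^*(\Mr;\Lambda)\to\Jac^\circ(W_\br)$ that sends $[D_{i-1,i}]$ to $h_i$ for all $i$.
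\end{proposition}

\begin{proof}
Such a map would be surjective, hence bijective by Proposition~\ref{prop:number}. Since $m$ is odd, \eqref{eq:classes} and \eqref{eq:w} show that it would send $\alpha_i$ to $w_i$. By \eqref{eq:w}, the class $\alpha_1\star\alpha_1-\alpha_7\star\alpha_7$ would be a multiple of the unit. The area of a curve determines its degrees $\mathbf d=(d_i)$ against the $\alpha_i$. So the divisor axiom would give
\[
(d_1^2-d_7^2)\,\langle\gamma\rangle_{\mathbf d}=0\quad\text{for all }\gamma\in H^4(\Mr)\text{ and all }\mathbf d\neq0 .
\]
We show that this fails for $\mathbf d=(2,2,2,-2,-2,-2,0)$.

Forgetting the last point makes $\Mr$ a $\CP^1$-bundle over a space of hexagons, which is a small resolution of the Segre cubic. The curves with $c_1=0$ in the latter are the ten disjoint exceptional curves, along each of which a short triple of points coincides. Let $C$ be the one for the triple $\{4,5,6\}$. It has degrees $(1,1,1,-1,-1,-1)$ and normal bundle $\mathcal O(-1)^{\oplus2}$.

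The preimage $S$ of $C$ is the first Hirzebruch surface. Its $(-1)$-curve $E$ is the locus where the seventh point joins the triple, and $\alpha_7$ has degree $-1$ on $E$ and degree $2$ on a fiber $f$. A stable map of degrees $\mathbf d$ projects to a connected curve with $c_1=0$, which must be a double cover of $C$. So it lies in $S$ and has class $2E+f$. Since its image is connected, this image is the union of $E$ and a fiber.

Require the marked point to map to a general point of $S$. The stable map then consists of the fiber through that point and a stable map of degree two to $E$, attached at their intersection. These form a fiber of $\mathrm{ev}\colon\overline{M}_{0,1}(\CP^1,2)\to\CP^1$, which has the expected dimension two for maps to $S$. At its general point, the torsion-free part of the normal sheaf, twisted down by the marked point, has degrees $0$ and $-1$ on the two components. Its $H^1$ vanishes, so this locus carries its usual fundamental class.

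The normal bundle of $S$ is pulled back from $C$, and contributes the obstruction bundle $R^1\pi_*\mathrm{ev}^*\mathcal O(-1)^{\oplus2}$. Its Euler class has integral $1/8$ over $\overline M_{0,0}(\CP^1,2)$ by the multiple cover formula \cite[Section 9.2]{CK}. By the divisor axiom, the integral over our locus is $1/4$. Therefore $\langle\gamma\rangle_{\mathbf d}=\frac14\int_S\gamma$. This is non-zero for $\gamma=[\omega]^2$, while $d_1^2-d_7^2=4$.
\end{proof}

\end{document}
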